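\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{babel}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\G}{{\mathcal G}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\si}{\sigma}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{othm}{Theorem}
\renewcommand{\theothm}{\Alph{othm}}

\begin{document}

\title{A short proof of the Carlson-type zero-density theorem for the Beurling $\zeta$ function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
R\'ev\'esz proved an explicit Carlson-type density estimate for the zeros of every Beurling zeta function satisfying Knopfmacher's Axiom A. His proof, like the ones of Broucke and Debruyne and of Broucke, selects well-separated zeros and bounds the number of large values of a Dirichlet polynomial.

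Here we count all the zeros at once by Jensen's formula. Plancherel's theorem converts the resulting integral into the mean square of a function of a real variable, and that function is bounded pointwise by the triangle inequality. The proof is self-contained and gives more than the original theorem: the constant $12$ in the exponent becomes $4$, the factor $\log^5T$ becomes $\log^3T$, and the range of $T$ no longer depends on $\si$.
\end{abstract}

\section{Introduction}

\subsection{Beurling's generalized integers and their zeta function}

Let $\G$ be an \emph{arithmetical semigroup} \cite{Knopf}, that is, a commutative semigroup with unit, freely generated by countably many primes, and equipped with a multiplicative norm $|\cdot|:\G\to[1,\infty)$ for which
$$
\N(x):=\#\{g\in\G~:~|g|\le x\}
$$
is finite for every $x>0$. The norms form a system of generalized integers in the sense of Beurling \cite{Beur}. The M\"obius function of $\G$ is defined as for the natural numbers. All we use about it is
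\begin{equation}\label{moebius}
|\mu(g)|\le 1,\qquad \sum_{gh=n}\mu(g)=\begin{cases}1&\text{if $n$ is the unit of $\G$,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\begin{definition}
The semigroup $\G$ satisfies \emph{Axiom A} with the constants $\kappa,A>0$ and $0<\theta<1$ if
\begin{equation}\label{axiomA}
|\N(x)-\kappa(x-1)|\le Ax^\theta\qquad(x\ge1).
\end{equation}
\end{definition}

Under this assumption the series $\zeta(s):=\sum_{g}|g|^{-s}$ converges absolutely for $\Re s>1$. By \eqref{moebius} its reciprocal there is $\sum_g\mu(g)|g|^{-s}$, so it has no zeros in that half-plane. It continues to $\Re s>\theta$, the only singularity being a simple pole at $1$ (see Lemma \ref{l:mellin}). We denote its zeros by $\rho=\beta+i\gamma$, always count them with multiplicity, and put
$$
N(\si,T):=\#\{\rho~:~\beta\ge\si,\ |\gamma|\le T\}.
$$

\subsection{Density estimates under Axiom A}

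Carlson \cite{Carlson} showed that $N(\si,T)\ll T^{4\si(1-\si)+\varepsilon}$ for the Riemann zeta function. The first estimate of this type for Beurling zeta functions is due to R\'ev\'esz \cite{Rev-D}, who assumed in addition that the norms are integers and satisfy an averaged Ramanujan condition. He then removed both assumptions in the main theorem of \cite{Rev-C}.

\begin{othm}[R\'ev\'esz]\label{th:Revesz}
Suppose that $\G$ satisfies Axiom A, and let $(1+\theta)/2<\si<1$. There is an explicit $T_0=T_0(A,\kappa,\theta,\si)$ such that
$$
N(\si,T)\le 1000\,\frac{(A+\kappa)^4}{(1-\theta)^3(1-\si)^4}\,T^{\frac{12}{1-\theta}(1-\si)}\log^5T\qquad(T\ge T_0).
$$
\end{othm}

The proof follows a method of Pintz \cite{Pintz-HT}. It detects zeros by contour integrals with a Gaussian kernel and applies Hal\'asz' method to a well-separated set of them. It needs growth estimates for $\zeta$ and its partial sums, as well as global and local zero counts from earlier papers.

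Independently, Broucke and Debruyne \cite{BD} obtained
$$
N(\si,T)\ll T^{\frac{c(\si)+\varepsilon}{1-\theta}(1-\si)}\log^9T\qquad\Big(\si>\frac{2+\theta}{3}\Big),
$$
where $c(\si)$ increases from $3$ to $4$. Theirs is the simplest earlier proof known to us. They approximate $\zeta$ by a partial sum, mollify, split dyadically, and pass to separated zeros by a local zero count. They then apply a discrete mean value theorem for generalized Dirichlet polynomials, which they prove for the purpose, and the second moment of the divisor function of $\G$. Using also a mean square estimate for $\zeta$ from \cite{BH}, Broucke \cite{Broucke} reached
\begin{equation}\label{Broucke}
N(\si,T)\ll T^{\frac{4(1-\si)}{3-2\si-\theta}}\log^9T\qquad\Big(\si\ge\frac{1+\theta}{2}\Big).
\end{equation}
The constants in these two results were not computed. For stronger bounds under additional hypotheses see \cite{PR,Pintz-L}.

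We prove the following by a much shorter argument.

\begin{theorem}\label{th:main}
Suppose that $\G$ satisfies Axiom A. Then for $(1+\theta)/2\le\si<1$ and $T\ge\max(100,A+\kappa)$ we have
\begin{equation}\label{main}
N(\si,T)\le 900\,\frac{(A+\kappa)^4}{(1-\theta)^3(1-\si)}\,T^{\frac{4}{1-\theta}(1-\si)}\log^3T.
\end{equation}
In particular, $N(\si,T)=o(T)$ whenever $\si>(3+\theta)/4$.
\end{theorem}

Comparing factor by factor, we see that this contains Theorem \ref{th:Revesz}, with $T_0=\max(100,A+\kappa)$. The threshold in \cite{Rev-C} is larger, and tends to infinity as $\si\to1$. For fixed $\si<1$ the exponents of \cite{BD} and \cite{Broucke} remain smaller than ours, but all three give the same constant $4/(1-\theta)$ in the limit $\si\to1$.

\subsection{The method and its sources}

The framework is classical. We put $f=\zeta M-1$, where $M$ is Carlson's mollifier, and count the zeros of $1-f^2$ by means of $\log|1-f^2|\le|f|^2$, as in \cite[Chapter IX]{Tit}. Instead of Littlewood's lemma for a rectangle we use Jensen's formula for a half-plane, as Balazard, Saias and Yor \cite{BSY} did for the Riemann zeta function. Writing the mean square of $f$ as the norm of a combination of dilated remainder terms is the idea behind the Nyman--Beurling criterion \cite{Beur-closure}; see Burnol \cite{Burnol} for the connection of such norms with products over zeros. The passage to short intervals by Plancherel's theorem is in the spirit of Gallagher's lemma \cite{Gal}.

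Two observations make these tools sufficient. First, if Jensen's formula is centred near the real point $T$, then the Poisson kernel corresponds on the Mellin side to counting elements of $\G$ in an interval of length about $x/T$ at $x$. Axiom A gives the right order of magnitude for this count once $x\ge X:=T^{1/(1-\theta)}$. Second, if the mollifier has length $X$, then the double sum to be estimated always has a variable beyond $X$. For $x\ge X^2$ it is the variable of $\zeta$. For $x\le X^2$ we use \eqref{moebius}, as in Vaughan's identity, to replace the M\"obius sum over $|g|\le X$ by the one over $|g|>X$. In either case the other variable is summed trivially.

Thus we need no separation or local count of zeros, no dyadic decomposition, no mean value or large value theorem for Dirichlet polynomials, and no divisor function.

\section{Lemmata on the counting function and on $\zeta$}

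\subsection{Elementary estimates and a Mellin transform}

Throughout, $B:=A+\kappa$. Taking $x=1$ in \eqref{axiomA} shows that $B>1$. From \eqref{axiomA}, and since $\N(x)=0$ for $x<1$, we get
\begin{equation}\label{Nbounds}
\N(x)\le Bx,\qquad|\N(x)-\kappa x|\le Bx^\theta\qquad(x>0).
\end{equation}
By partial summation the first inequality gives
\begin{equation}\label{harmonic}
\zeta(2)\le2B,\qquad\sum_{|g|\le x}\frac1{|g|}\le B(1+\log x)\qquad(x\ge1).
\end{equation}

For a parameter $T\ge1$ we define a weight, the weighted counting function, and its remainder term by
$$
w(x):=\begin{cases}x^{-T}&(x\ge1),\\0&(0<x<1),\end{cases}\qquad
W(x):=\sum_{g\in\G}w\Big(\frac{x}{|g|}\Big),\qquad r(x):=W(x)-\frac{\kappa x}{T+1}.
$$

\begin{lemma}\label{l:W}
We have $|r(x)|\le2Bx^\theta$ for all $x>0$, and $W(x)\le3Bx/T$ for $x\ge T^{1/(1-\theta)}$.
\end{lemma}

\begin{proof}
An element with $|g|\le x$ is counted by $\N(x)-\N(vx)$ precisely when $v<|g|/x$. Hence
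$$
W(x)=\int_0^1\big(\N(x)-\N(vx)\big)\,Tv^{T-1}\,dv.
$$
By \eqref{Nbounds} the difference in brackets is within $2Bx^\theta$ of $\kappa x(1-v)$. Since $\int_0^1Tv^{T-1}dv=1$ and $\int_0^1(1-v)Tv^{T-1}dv=1/(T+1)$, the first claim follows. It implies the second, because $x^\theta\le x/T$ in that range.
\end{proof}

\begin{lemma}\label{l:mellin}
The function $\zeta$ is holomorphic for $\Re s>\theta$ apart from a simple pole at $1$. For each $\alpha>\theta$ it is $O(|s|)$ as $s\to\infty$ in $\Re s\ge\alpha$. Moreover,
\begin{equation}\label{mellin}
\frac{\zeta(s)}{s+T}=\int_0^\infty r(x)x^{-s-1}\,dx\qquad(\theta<\Re s<1).
\end{equation}
\end{lemma}

\begin{proof}
As $\int_0^\infty w(x)x^{-s-1}dx=1/(s+T)$, termwise integration gives for $\Re s>1$
$$
\frac{\zeta(s)}{s+T}=\int_1^\infty W(x)x^{-s-1}\,dx=\frac{\kappa}{(T+1)(s-1)}+\int_1^\infty r(x)x^{-s-1}\,dx.
$$
By Lemma \ref{l:W} the last integral is holomorphic for $\Re s>\theta$ and bounded for $\Re s\ge\alpha$, which proves the first two claims. On $(0,1)$ we have $r(x)=-\kappa x/(T+1)$, so for $\Re s<1$ the first term on the right equals $\int_0^1r(x)x^{-s-1}dx$.
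\end{proof}

\subsection{Two facts from classical analysis}

If $\Phi$ is holomorphic for $|z|<1$ and continuous for $|z|\le1$, and $\Phi(0)\ne0$, then
\begin{equation}\label{jensen}
\sum_{|z|<1,\ \Phi(z)=0}\log\frac1{|z|}\le\frac1{2\pi}\int_{|z|=1}\log|\Phi(z)|\,|dz|-\log|\Phi(0)|.
\end{equation}
This follows from Jensen's formula \cite[Chapter 15]{Rudin} on letting the radius increase to $1$ and using Fatou's lemma. Recall also that $\log|z-a|$ has mean zero on the unit circle whenever $|a|\le1$.

If $u\mapsto\varphi(e^u)e^{-\alpha u}$ belongs to $L^1(\RR)\cap L^2(\RR)$, then Plancherel's theorem \cite[Chapter 9]{Rudin} states that
\begin{equation}\label{plancherel}
\frac1{2\pi}\int_{-\infty}^\infty\Big|\int_0^\infty\varphi(x)x^{-\alpha-it-1}\,dx\Big|^2dt=\int_0^\infty|\varphi(x)|^2x^{-2\alpha-1}\,dx.
\end{equation}

\section{Proof of Theorem \ref{th:main}}

Fix $T\ge\max(100,B)$ and an abscissa $\alpha\in(\theta,1)$, which will be chosen just to the left of $\si$. Put
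$$
X:=T^{\frac1{1-\theta}},\qquad H:=\sum_{|g|\le X}\frac1{|g|},\qquad M(s):=\sum_{|g|\le X}\frac{\mu(g)}{|g|^s},\qquad f(s):=\zeta(s)M(s)-1.
$$
We shall estimate from below and from above the integral
$$
I:=\frac1{2\pi}\int_{-\infty}^\infty\Big|\frac{f(\alpha+it)}{\alpha+it+T}\Big|^2dt.
$$

\subsection{Counting the zeros: the lower estimation of $I$}

\begin{lemma}\label{l:lower}
The zeros of $\zeta$ satisfy
$$
\sum_{\beta>\alpha}\frac{\beta-\alpha}{|\rho+T|^2}\le I+\frac3{T^2}.
$$
\end{lemma}

\begin{proof}
Let $s_0:=T+2\alpha$ and $U:=2(T+\alpha)$. The map $z=z(s):=(s-s_0)/(s+T)$ takes the half-plane $\Re s>\alpha$ conformally onto the unit disc, and in this half-plane
\begin{equation}\label{map}
1-z=\frac{U}{s+T},\qquad\frac{dz}{ds}=\frac U{(s+T)^2},\qquad
\log\frac1{|z|}\ge\frac{1-|z|^2}2=\frac{U(\Re s-\alpha)}{|s+T|^2}.
\end{equation}
Consider
$$
\Phi(z):=(1-z)^3\,\big(z-z(1)\big)^2\,\big(1-f(s)^2\big).
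$$
The second factor removes the pole at $s=1$. By Lemma \ref{l:mellin} we have $f(s)=O(|s|)$ at infinity, so the first factor makes $\Phi(z)\to0$ as $z\to1$. Thus $\Phi$ is holomorphic in the disc and continuous on its closure. Since $1-f^2=\zeta M(2-\zeta M)$, each zero $\rho$ with $\beta>\alpha$ gives a zero $z(\rho)$ of $\Phi$ of at least the same multiplicity.

At the centre, \eqref{harmonic} and $X\ge T\ge\max(100,B)$ give
$$
|f(s_0)|=\Big|\zeta(s_0)\sum_{|g|>X}\frac{\mu(g)}{|g|^{s_0}}\Big|\le\zeta(2)^2X^{2-s_0}\le4T^{4-T}\le\frac1T.
$$
Also $|z(1)|\ge(T-1)/(T+1)\ge1-2/T$, whence
$$
|\Phi(0)|\ge(1-2/T)^2(1-1/T^2)\ge e^{-6/T}.
$$
On the unit circle the first two factors of $\Phi$ contribute nothing to the mean of $\log|\Phi|$, while $\log|1-f^2|\le|f|^2$. By the formula for $dz/ds$, this mean is therefore at most $UI$. Now \eqref{jensen} and \eqref{map} yield
$$
U\sum_{\beta>\alpha}\frac{\beta-\alpha}{|\rho+T|^2}\le UI+\frac6T,
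$$
and it remains to divide by $U\ge2T$.
\end{proof}

\subsection{The upper estimation of $I$}

\begin{lemma}\label{l:upper}
We have
$$
T^2I\le8B^2H^2\Big(\frac1{1-\alpha}+\frac1{\alpha-\theta}\Big)X^{4(1-\alpha)}.
$$
\end{lemma}

\begin{proof}
By \eqref{mellin}, on the line $\Re s=\alpha$
$$
\frac{f(s)}{s+T}=\int_0^\infty\varphi(x)x^{-s-1}\,dx,\qquad\text{where}\quad
\varphi(x):=\sum_{|g|\le X}\mu(g)\,r\Big(\frac x{|g|}\Big)-w(x).
$$

Let first $x\ge X^2$. For $|g|\le X$ we have $|g|^{-\theta}\le X^{1-\theta}/|g|=T/|g|$. So the first part of Lemma \ref{l:W} gives
\begin{equation}\label{largex}
|\varphi(x)|\le2BHTx^\theta+1\le4BHTx^\theta.
\end{equation}

Let now $0<x\le X^2$. By \eqref{moebius} we have $w(x)=\sum_{g,h\in\G}\mu(g)w(x/|gh|)$, the sum being finite. The terms with $|g|\le X$ add up to $\sum_{|g|\le X}\mu(g)W(x/|g|)$, and therefore
$$
\varphi(x)=-\frac{\kappa M(1)x}{T+1}-\sum_{|g|>X}\ \sum_{h\in\G}\mu(g)\,w\Big(\frac x{|gh|}\Big).
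$$
Here $|M(1)|\le H$, and a nonzero term of the double sum has $|h|\le x/X\le X$. For each such $h$ the sum over $g$ is at most $W(x/|h|)$ in absolute value. As $x/|h|\ge X$, the second part of Lemma \ref{l:W} applies, and
\begin{equation}\label{smallx}
|\varphi(x)|\le\frac{BHx}T+\sum_{|h|\le x/X}\frac{3Bx}{T|h|}\le\frac{4BHx}T.
\end{equation}

Since $\theta<\alpha<1$, the bounds \eqref{largex} and \eqref{smallx} allow us to apply \eqref{plancherel}, and they give
$$
I\le16B^2H^2\Big(\frac1{T^2}\int_0^{X^2}x^{1-2\alpha}\,dx+T^2\int_{X^2}^\infty x^{2\theta-2\alpha-1}\,dx\Big)
=8B^2H^2\Big(\frac{X^{4(1-\alpha)}}{T^2(1-\alpha)}+\frac{T^2X^{4(\theta-\alpha)}}{\alpha-\theta}\Big).
$$
The lemma follows, because $X^{4(\theta-\alpha)}=T^{-4}X^{4(1-\alpha)}$.
\end{proof}

\subsection{Conclusion of the proof}\label{sec:end}

Write $\eta:=1-\si\le(1-\theta)/2$ and $\lambda:=\log X=\log T/(1-\theta)$. Note that $\lambda>4/(1-\theta)$, as $T\ge100$. Choose
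$$
\alpha:=\si-\frac1{4\lambda}.
$$
Then $1-\alpha>\eta$ and $\alpha-\theta\ge(1-\theta)/4\ge\eta/2$, so $\alpha\in(\theta,1)$ and the bracket in Lemma \ref{l:upper} is at most $3/\eta$. Further, $X^{4(1-\alpha)}=eX^{4\eta}$, and $H\le\frac54B\lambda$ by \eqref{harmonic}. Since $8\cdot\frac{25}{16}\cdot3e<102$, we obtain
$$
T^2I\le102\,\frac{B^4\lambda^2}{\eta}X^{4\eta}.
$$
A zero counted by $N(\si,T)$ has $\beta-\alpha\ge1/(4\lambda)$ and $|\rho+T|^2\le(T+1)^2+T^2\le2.1\,T^2$. Hence Lemma \ref{l:lower} gives
$$
N(\si,T)\le8.4\,\lambda\,(T^2I+3)\le8.4\cdot105\,\frac{B^4\lambda^3}\eta X^{4\eta}\le900\,\frac{B^4\lambda^3}\eta X^{4\eta}.
$$
This is \eqref{main}. Theorem \ref{th:main}, and with it Theorem \ref{th:Revesz}, is proved. \qed

\section{Concluding remarks}

\subsection{An explicit estimate uniform up to the one-line}

R\'ev\'esz \cite[Section 4.1]{Rev-C} observed that the negative power of $1-\si$ in Theorem \ref{th:Revesz} can be traded for a power of $\log T$, at the price of introducing the constant of a zero-free region. The present argument allows this without any zero-free region.

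\begin{corollary}
Under Axiom A, for $(1+\theta)/2\le\si\le1$ and $T\ge\max(100,A+\kappa)$ we have
$$
N(\si,T)\le1500\,\Big(\frac{A+\kappa}{1-\theta}\Big)^4\,T^{\frac4{1-\theta}(1-\si)}\log^4T.
$$
\end{corollary}

\begin{proof}
In Section \ref{sec:end} we also have $1-\alpha\ge1/(4\lambda)$ and $\alpha-\theta\ge(1-\theta)/4\ge1/\lambda$. So $3/\eta$ may be replaced by $5\lambda$, which turns $900/\eta$ into $1500\lambda$.
\end{proof}

\subsection{A further question}

The constant $4$ in the exponent arises because the bounds \eqref{largex} and \eqref{smallx} meet at $x=X^2$ and are then squared. As a result, Theorem \ref{th:main} saves a power of $T$ only for $\si>(3+\theta)/4$, whereas \eqref{Broucke} does so for all $\si>(1+\theta)/2$. It would be of interest to know whether Broucke's exponent also admits a proof of comparable length with explicit constants.

\end{document}
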